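\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Exact undulation profile in smectic A liquid crystals at every field strength}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\sl We determine the ground state of a two dimensional smectic A liquid crystal clamped between two plates, for every strength of an applied magnetic field. For the standard nonlinear layer energy we prove, without assuming periodicity or symmetry, that the ground state is unique up to translation. It is flat up to the Helfrich-Hurault threshold. Above the threshold it is periodic and given by elliptic functions. Its period increases strictly with the field, and its shape passes from a sinusoid to a truncated sawtooth. Minimizers of the de Gennes energy converge locally to this profile as the ratio of layer thickness to cell thickness tends to zero.}
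\end{abstract}

\section{Introduction}

Consider a smectic A liquid crystal whose layers are parallel to two confining plates. A magnetic field along the layers favors tilting them, and the plates resist the tilt. Past a critical field the layers buckle. This is the Helfrich-Hurault effect \cite{He,Hu}, which also occurs when the plates are pulled apart and is common to many lamellar materials \cite{Review}. In the experiments of Lavrentovich and collaborators \cite{IL,SSL}, a further increase of the field turns the sinusoidal undulation into a zigzag and lengthens its period. A theory of the effect should explain why the pattern is periodic, which period it selects, and how it changes with the field.

The known theorems treat the two ends of this evolution. Garc\'{\i}a-Cervera and Joo \cite{GJ} found the critical field of the de Gennes energy and the branch that bifurcates from it; see \cite{CGGJ} for three dimensions. Garc\'{\i}a-Cervera, Giorgi and Joo \cite{GGJ} derived a sawtooth at very strong fields by $\Gamma$-convergence. They work on a cross section parallel to the plates, where the period of the minimizer is the width of the sample, and they observe the growth of the period numerically. Between the two ends there are the physical analyses of Singer \cite{Singer} and of \cite{IL,SSL}. For the nonlinear layer energy itself, exact solutions of a first order reduction are known \cite{BM,SK}, as are compactness and sharp wall energies \cite{NY}. To our knowledge, the minimizer in a long cell has not been identified at any field above the threshold.

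We solve this problem in two dimensions, with strong anchoring, for all fields. If $\tau$ denotes the dimensionless field strength, the ground state is flat for $\tau\le\pi$. For each $\tau>\pi$ it is one explicit periodic pattern. The period is a strictly increasing function of $\tau$, which starts at $\sqrt{8\pi}$ and grows like $\sqrt{32\tau/3}$. At large fields the layers become polygonal, and the middle layer is a sawtooth with flattened tips. We then show that the same pattern describes the minimizers of the de Gennes energy when its small parameter $\e$ tends to zero. Exact periodicity of minimizers is known for several energies with one dimensional optimal patterns, see for instance \cite{Muller,DR,Reggiani}. Here the minimizer depends on both variables, and the theorem for the layer energy involves no small or large parameter. We do not treat weak anchoring, dependence on the third variable, or the simultaneous limit $\tau\sim\e^{-1}$ of \cite{GGJ}.

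The proof uses integrability. Golubovi\'c and Wang \cite{GW} identified the two dimensional smectic energy with the action of the Kardar-Parisi-Zhang equation. The Euler-Lagrange equations of this action are integrable, and have been solved by inverse scattering for other boundary conditions \cite{KLD,Tsai}; a related problem on a ring is studied numerically and asymptotically in \cite{SSM}. We use them in the form of Kaup \cite{Kaup}. Our profile is a real counterpart of the doubly periodic solutions of \cite{AEK}. The two plates lead to a double-row monodromy matrix in the sense of Sklyanin \cite{Sklyanin}, and, as for harmonic tori \cite{Hitchin}, only finitely many spectral gaps can be open. Long samples are described by translation invariant measures, as in \cite{AM}.

These tools describe critical points but do not compare their energies. The main new step is the identity \eqref{main}, which writes the excess energy over our profile as a sum of three nonnegative spectral quantities.

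Section~\ref{s:model} introduces the energies and states the theorems. In Section~\ref{s:profile} we compute the energy of the profile, and in Section~\ref{s:lower} we prove the matching lower bound. Section~\ref{s:min} contains the proofs of uniqueness and of the result for the de Gennes energy. The dependence of the profile on the field is analyzed in the appendix.

\section{The de Gennes model}\label{s:model}

We take the nondimensional energy of \cite{GGJ}, with constant smectic density and the field along the first axis, for configurations independent of the second coordinate:
\begin{equation}\label{dG}
\mathcal G_\e(\varphi,\bn)=\int_{-l}^{l}\int_{-1}^{1}\Big(\frac1\e|\nabla\varphi-\bn|^2+\e|\nabla\bn|^2-\tau n_1^2\Big)\,dz\,d\bar x .
\end{equation}
The layers are the level sets of $\varphi$, the director $\bn$ takes values in $\mathbb S^2$, and $\tau>0$. Both $\varphi$ and $\bn$ are $H^1$ functions, $2l$-periodic in $\bar x$, with $\varphi=z$ and $\bn=\mathbf e_3$ on the plates $z=\pm1$. We introduce the layer displacement $g$ by
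\begin{equation}\label{scaling}
\bar x=\sqrt\e\,x,\qquad \varphi=z-\e\,g(x,z).
\end{equation}
As $\e\to0$ this leads to the classical nonlinear layer energy
\begin{equation}\label{F}
F(g;I)=\int_{Q_I}\Big[\Big(g_z-\frac12g_x^2\Big)^2+g_{xx}^2-\tau g_x^2\Big]\,dx\,dz,\qquad Q_I=I\times(-1,1).
\end{equation}
We call $g$ \emph{admissible} if $g,g_z,g_{xx}\in L^2(Q_I)$ for every bounded interval $I$, and $g=0$ on the plates. We use the topology of convergence in every $L^2(Q_I)$.

A \emph{ground state} is a probability measure $\PP$ on admissible functions that minimizes the expectation $\E\,F(g;(0,1))$ among all such measures invariant under translations in $x$. An $L$-periodic $g$ defines an invariant measure $\PP_g$, the law of a uniformly distributed translate of $g$. Its energy is $F(g;(0,L))/L$.

We now describe the profile. For $0<a<b<c$ set
\[
R(\mu)=(\mu-a)(\mu-b)(\mu-c),\qquad s=a+b+c,\qquad P(\mu)=\mu^2-\frac s2\mu+P_0 .
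\]
We determine the four numbers $a,b,c,P_0$ by
\begin{gather}
\int_a^b\frac{P\,d\mu}{\sqrt R}=0,\qquad \int_a^b\frac{P\,d\mu}{\sqrt{\mu R}}=0,\label{C1}\\
\int_a^b\frac{d\mu}{\sqrt{\mu R}}=8,\qquad 4s-\int_a^b\frac{\mu\,d\mu}{\sqrt{\mu R}}=\tau .\label{C2}
\end{gather}
For each $\tau>\pi$ there is exactly one solution (Lemma~\ref{l:param}). Let
\begin{equation}\label{ell}
\ell=\int_a^b\frac{d\mu}{\sqrt R},\qquad \rho_*=\frac1\ell\int_a^b\frac{(s-2\mu)^2}{\sqrt R}\,d\mu,\qquad e(\tau)=32\rho_*-2\tau^2 .
\end{equation}
Define $\Lambda>0$ by
\begin{equation}\label{Lambda}
\Lambda(t)^2=\frac{ab}{b-(b-a)\sn^2\big(4\sqrt{b(c-a)}\;t\big)},
\end{equation}
where the squared modulus of $\sn$ is $c(b-a)/(b(c-a))$. Then $\Lambda'^2=16R(\Lambda^2)$. By \eqref{C2}, $\Lambda$ has period $2$; it is even, and increases from $\sqrt a$ to $\sqrt b$ on $[0,1]$. The profile $g_\tau$ is given in terms of two parameters $t_1,t_2$, with $0\le t_1-t_2\le2$, by
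\begin{equation}\label{profile}
\begin{gathered}
x=2\int_0^{t_1}\Lambda\,dt+2\int_0^{t_2}\Lambda\,dt,\qquad z=t_1-t_2-1,\\
g_\tau=\int_{t_2}^{t_1}(4s-\tau-8\Lambda^2)\,dt .
\end{gathered}
\end{equation}
For $0<\tau\le\pi$ we set $g_\tau=0$, $a=b=\tau/8$, $c=\tau/4$, $\rho_*=c^2$ and $e(\tau)=0$.

\begin{theorem}\label{t:main}
For every $\tau>0$ the only ground state is $\PP_{g_\tau}$, and its energy is $e(\tau)$. In particular, for every $L>0$ and every admissible $L$-periodic $g$,
\[
F(g;(0,L))\ge e(\tau)L,
\]
with equality if and only if $g$ is a translate of $g_\tau$. For $\tau>\pi$ the least period of $g_\tau$ is $\ell$.
\end{theorem}

\begin{theorem}\label{t:shape}
The period $\ell$ and the largest slope $\max|\partial_xg_\tau|$ are strictly increasing functions of $\tau\in(\pi,\infty)$. As $\tau\downarrow\pi$ we have $\ell\to\sqrt{8\pi}$, $g_\tau\to0$ and
\[
g_\tau(\ell\xi,z)/\max g_\tau\to\cos(2\pi\xi)\cos(\pi z/2).
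\]
As $\tau\to\infty$ we have $\ell\sim\sqrt{32\tau/3}$, $e(\tau)=-2\tau^2+12\tau+o(\tau)$ and
\[
g_\tau(\ell\xi,z)/\tau\to T\big(2+3z-8\dist(\xi,\mathbb Z)\big)-z,
\]
where $T(y)=\max\{-1,\min\{1,y\}\}$. Both profiles converge uniformly.
\end{theorem}

\begin{theorem}\label{t:dG}
Fix $l,\tau>0$. Then $\min\mathcal G_\e=2l\e\,(e(\tau)+o(1))$ as $\e\to0$. Let $(\varphi_\e,\bn_\e)$ be any configurations with energy $2l\e\,(e(\tau)+o(1))$, let $g_\e$ be their displacements, and put $L_\e=2l/\sqrt\e$. For every bounded interval $I$ and every $\delta>0$, the fraction of the points $x_0\in(0,L_\e)$ for which
\[
\min_{x_1}\|g_\e(x_0+\cdot,\cdot)-g_\tau(x_1+\cdot,\cdot)\|_{L^2(Q_I)}<\delta
\]
tends to one.
\end{theorem}

For the proofs we absorb the field in the boundary condition. Put
\begin{gather*}
w=\tfrac12\big(g+\tau(z+1)\big),\qquad p=w_x,\qquad \sigma=w_z-p^2,\\
S(w;I)=\int_{Q_I}(\sigma^2+p_x^2)\,dx\,dz .
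\end{gather*}
Then
\begin{equation}\label{bc}
w(\cdot,-1)=0,\qquad w(\cdot,1)=\tau,\qquad F(g;I)=4S(w;I)-2\tau^2|I| .
\end{equation}
Thus the results also apply to a sample dilated by its plates. From now on we regard $\PP$ as a law of $w$, and write $\mathcal S(\PP)=\E\,S(w;(0,1))$. We must show that the minimum of $\mathcal S$ is $8\rho_*$. The flat state $w^0=\tau(z+1)/2$ has energy $\tau^2/2$ per unit length.

\begin{proposition}[Compactness]\label{p:compact}
Let $w\in W^{1,1}(Q_I)$ have the boundary values in \eqref{bc}, and let $p,p_x,\sigma\in L^2(Q_I)$. Then $\|w\|_\infty+\|p\|_4+\|w_z\|_2$ is bounded in terms of $S(w;I)$, $|I|$ and $\tau$. The sublevel sets of $S(\cdot\,;I)$ are compact in $L^2(Q_I)$.
\end{proposition}

\begin{proof}
For almost every $x$ we have $\int p^2dz=\tau-\int\sigma\,dz$, and hence
\[
\sup_z|w|\le\int|w_z|\,dz\le\tau+2\int|\sigma|\,dz .
\]
So $w$ is bounded in $L^\infty_zL^2_x\cap L^2_zH^2_x$. The Gagliardo-Nirenberg inequality in $x$ bounds $p$ in $L^{10/3}(Q_I)$. Therefore $w_z$ and $w_{xx}$ are bounded in $L^{5/3}$. Since $5/3>3/2$, the parabolic Sobolev embedding bounds $w$ in $L^\infty$. The inequality $\|p\|_{L^4(I)}^4\le C\|w\|_\infty^2\|w\|_{H^2(I)}^2$ gives the other two bounds.

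A sequence of bounded energy thus has a subsequence converging in $L^2$. By interpolation $p$ also converges in $L^2$. Hence $\sigma$ and $p_x$ converge weakly, and the energy is lower semicontinuous.
\end{proof}

\begin{lemma}[Regularity]\label{l:reg}
Ground states exist, and each is a mixture of ergodic ground states. Let $\PP$ be an ergodic ground state. Then almost every $w$ is smooth in the closed strip, each of its derivatives is bounded by a deterministic constant, and
\begin{equation}\label{EL}
p_z=(\sigma+p^2)_x,\qquad \sigma_z=(2\sigma p+p_{xx})_x .
\end{equation}
Moreover, with $r(x)=\frac12\sigma(x,-1)$, $\bar r=\E r$ and $\rho=\E r^2$,
\begin{equation}\label{identities}
\int_{-1}^1\E(p_x^2-\sigma p^2)\,dz=0,\qquad 4\bar r+\int_{-1}^1\E p^2\,dz=\tau,\qquad \mathcal S(\PP)=8\rho .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{p:compact}, Prokhorov's theorem and the ergodic decomposition.

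Almost every $w$ minimizes $S$ under perturbations that have bounded support and vanish on the plates. Otherwise some $\phi$ from a countable dense family of perturbations, supported in $Q_{(-n,n)}$, lowers the energy with positive probability. Divide the strip into blocks of length $2n$, and add the translate of $\phi$ in each block where it lowers the energy. After a uniformly distributed shift we obtain an invariant measure of smaller energy, which is impossible.

Call an interval $(j,j+1)$, $j\in\mathbb Z$, good if its energy is at most $\tau^2/2+1$. As $\mathcal S(\PP)\le\tau^2/2$, the ergodic theorem gives good intervals arbitrarily far in both directions. Suppose that two consecutive good intervals are separated by $n$ others. Replace $w$ by $w^0$ on these $n$ intervals, using cutoffs in the two good ones. By Proposition~\ref{p:compact} and minimality, the energy of $w$ on the $n$ intervals is at most $n\tau^2/2+C(\tau)$. Hence $n\le C(\tau)$, and the energy of every unit interval is uniformly bounded.

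The Euler-Lagrange equation is the second equation in \eqref{EL}; the first is the definition of $\sigma$. For $v=w-w^0$ it reads
\[
v_{zz}-v_{xxxx}=(v_x^2)_z+2(\sigma v_x)_x .
\]
Extend $v$ to $\R^2$ by odd reflection in the plates. The equation still holds weakly, because even test functions contribute nothing and odd ones vanish on the plate. Let $\mathcal H^j$ be the Sobolev scale in which $\partial_x$ has order one and $\partial_z$ has order two. Its homogeneous dimension is three, and the left side is an elliptic operator of order four in this scale. Suppose $v\in\mathcal H^j_{\rm loc}$ with $j\ge2$. By the Sobolev product rule, multiplication by $v_x$ maps $\mathcal H^i_{\rm loc}$ to $\mathcal H^{i-1/2}_{\rm loc}$ for $0\le i\le j-1$. It follows that $\sigma\in\mathcal H^{j-2}_{\rm loc}$ and that the right side is in $\mathcal H^{j-7/2}_{\rm loc}$. So $v\in\mathcal H^{j+1/2}_{\rm loc}$. Starting from $j=2$ we obtain uniform bounds for all derivatives.

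The first identity in \eqref{identities} says that $\mathcal S$ is stationary under $w(x,z)\mapsto w(\alpha x,z)$ at $\alpha=1$. Derivatives in $x$ have zero expectation, so \eqref{EL} shows that $\E\sigma$ and $\E(\sigma^2+2\sigma p^2-p_x^2)$ do not depend on $z$. On the lower plate they equal $2\bar r$ and $4\rho$. Integration in $z$ gives the other two identities.
\end{proof}

\section{The undulation profile}\label{s:profile}

Let $a<b<c$ and $P_0$ satisfy \eqref{C1} and \eqref{C2}, and put $\nu=\ell^{-1}\int_a^b\mu\,d\mu/\sqrt R$. Since $\int_a^bR'\,d\mu/\sqrt R=0$, the first condition in \eqref{C1} is equivalent to
\begin{equation}\label{P}
3P=R'+\frac s2(\mu-\nu).
\end{equation}
It also gives
\begin{equation}\label{rho}
\rho_*=s^2-2s\nu-4P_0=s^2+8P_0-4(ab+bc+ca).
\end{equation}
By \eqref{C1}, $P$ is orthogonal to $1$ and $\mu^{-1/2}$ with respect to a positive weight. It therefore has two simple zeros in $(a,b)$, and is positive outside them.

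\begin{lemma}[Construction]\label{l:upper}
Formula \eqref{profile} defines a smooth admissible function, even in $x$, with least period $\ell$. The corresponding function $w_\tau$ satisfies $S(w_\tau;(0,\ell))=8\rho_*\ell$.
\end{lemma}

\begin{proof}
For any function $h$ we have $\int_0^2h(\Lambda^2)\,dt=\frac14\int_a^bh\,d\mu/\sqrt{\mu R}$. Write $A=\Lambda(t_1)$ and $B=\Lambda(t_2)$. The map $(t_1,t_2)\mapsto(x,z)$ is a diffeomorphism with $dx\,dz=2(A+B)\,dt_1dt_2$, and adding $2$ to both parameters adds $\ell$ to $x$. We have $w_\tau=\int_{t_2}^{t_1}(2s-4\Lambda^2)\,dt$, which has the correct boundary values by \eqref{C2}. The symmetry $(t_1,t_2)\mapsto(-t_2,-t_1)$ shows that it is even. Differentiation gives
\begin{equation}\label{derivs}
\begin{gathered}
p=2(B-A),\qquad w_z=2s-4AB,\\
\sigma=2s-4(A^2-AB+B^2),\qquad p_x=\frac{B'-A'}{A+B}.
\end{gathered}
\end{equation}
On the lower plate $r=s-2\eta$, where $\eta=\Lambda^2$ oscillates between $a$ and $b$ and solves $\eta_x^2=4R(\eta)$. So the least period is $\ell$.

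An integral over one period is an integral over $(t_1,t_2)\in[0,2]^2$. The term $A'B'/(A+B)$ integrates to zero. With $h=(A-B)/(A+B)$, the equation $\Lambda'^2=16R(\Lambda^2)$ yields
\[
\frac{A'^2+B'^2}{A+B}=\partial_{t_1}(A'h)-\partial_{t_2}(B'h)+16(A-B)^2(A+B)(s-2A^2+AB-2B^2).
\]
Consequently, by \eqref{C1},
\[
\int_{Q_{(0,\ell)}}(p_x^2-\sigma p^2)=-32\iint(A-B)\big(P(A^2)-P(B^2)\big)\,dt_1dt_2=0 .
\]
Thus $S(w_\tau;(0,\ell))=\int\sigma w_z$. Now $(A+B)\sigma=f(A)+f(B)$ with $f(\Lambda)=2s\Lambda-4\Lambda^3$, and
\[
\int_0^2\Lambda\,dt=\frac\ell4,\qquad\int_0^2f(\Lambda)\,dt=\frac\ell4(2s-4\nu),\qquad\int_0^2\Lambda f(\Lambda)\,dt=8P_0 .
\]
Hence
\[
S(w_\tau;(0,\ell))=2\iint\big(f(A)+f(B)\big)(2s-4AB)\,dt_1dt_2=8\ell\,(s^2-2s\nu-4P_0),
\]
and \eqref{rho} concludes the proof.
\end{proof}

For $\tau\le\pi$ the energy of $w_\tau=w^0$ per unit length is $\tau^2/2$, which again equals $8\rho_*$.

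The lower bound will use an analytic function attached to the profile. On the upper half-plane $\mathbb C^+$, square roots denote the branches that are positive for large real $\mu$. Values on $\R$ are limits from above; as before, roots in integrals over $(a,b)$ are positive.

We shall use the following form of Cauchy's formula. Let $f$ be analytic in $\mathbb C^+$ and continuous up to $\R$, except for finitely many inverse square root singularities. Suppose that $f$ is real outside a compact interval, and that its reflection has at most a pole at infinity. Then $f(\mu)-\frac1\pi\int\frac{\im f(t)}{t-\mu}\,dt$ is a polynomial. In particular,
\begin{equation}\label{cauchy}
\text{the coefficient of }\mu^{-1}\text{ in }f\text{ at infinity is }-\frac1\pi\int_\R\im f\,d\mu .
\end{equation}

Define
\[
\omega_*(\mu)=\int_0^\mu\frac{8P(t)}{\sqrt{tR(t)}}\,dt\quad\text{if }a<b,\qquad \omega_*(\mu)=8\sqrt{\mu(\mu-c)}\quad\text{if }a=b,
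\]
and write $\omega_*=U_*+i\theta_*$ on $\R$.

\begin{lemma}\label{l:test}
At infinity, $\omega_*=8\mu-\tau-\rho_*/\mu+O(\mu^{-2})$. The function $\omega_*$ is real outside $(0,c)$. On $(0,a)\cup(b,c)$ we have $U_*=0$ and $0<\theta_*<\pi$. If $a<b$, then on $(a,b)$ we have $\theta_*=\pi$, the function $U_*$ is first negative and then positive, and $\int_a^bU_*\,d\sqrt\mu=0$.
\end{lemma}

\begin{proof}
If $a=b$ the claims are immediate, since $\max\theta_*=4c=\tau\le\pi$.

Let $a<b$. By \eqref{rho}, $\omega_*'=8+\rho_*\mu^{-2}+O(\mu^{-3})$. So $\omega_*$ is single valued near infinity. It is real on $(-\infty,0)$, and therefore also on $(c,\infty)$. On $(0,a)$, $(a,b)$ and $(b,c)$, the derivative $\omega_*'$ equals $8P/\sqrt{|\mu R|}$ times $i$, $-1$ and $-i$, respectively. The second condition in \eqref{C1} gives $U_*(b)=U_*(a)=0$. The first gives $\int U_*\,d\sqrt\mu=0$ after an integration by parts. The signs of $P$ show that $U_*$ changes sign as stated, and that $\theta_*$ increases on $(0,a)$, is constant on $(a,b)$ and decreases on $(b,c)$.

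Finally apply \eqref{cauchy} to $\omega_*/\sqrt{\mu R}$ and to $\mu\,\omega_*/\sqrt{\mu R}$, which are real outside $(a,b)$. By \eqref{C2}, the first application gives $\theta_*=\pi$ on $(a,b)$, and the second shows that the constant term of $\omega_*$ is $-\tau$.
\end{proof}

\section{The lower bound}\label{s:lower}

Throughout this section $\PP$ is an ergodic ground state, and $r,\bar r,\rho$ are as in Lemma~\ref{l:reg}.

We recall some standard facts about the equation
\begin{equation}\label{hill}
y''=(\mu-r(x))\,y
\end{equation}
with a bounded ergodic potential \cite{JM,Kotani}. For $\mu\in\mathbb C^+$, and for large real $\mu$, there are solutions $y_\pm$, unique up to a factor, which decay exponentially as $x\to\mp\infty$. Put $m_\pm=y_\pm'/y_\pm$ and $G=1/(m_+-m_-)$. These functions are analytic in $\mu$, with $\im m_+>0$ and $\im G<0$ in $\mathbb C^+$, and
\begin{equation}\label{green}
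G_x^2-2GG_{xx}+4(\mu-r)G^2=1 .
\end{equation}
The Floquet exponent $\gamma(\mu)=\E m_+$ satisfies
\begin{equation}\label{JM}
\gamma=\E\frac1{2G},\qquad \gamma'=\E G,\qquad \re\gamma>0,\quad \im\gamma>0\quad\text{in }\mathbb C^+ .
\end{equation}

We now define a second exponent, in the direction across the cell. For $\lambda\in\mathbb C$ set $W=(\lambda-p/2)^2-\sigma/2$ and $V=2\lambda+p$, and consider
\begin{equation}\label{lax}
Y_x=\begin{pmatrix}0&1\\W&0\end{pmatrix}Y,\qquad
Y_z=\begin{pmatrix}-V_x/2&V\\VW-V_{xx}/2&V_x/2\end{pmatrix}Y .
\end{equation}
The compatibility condition is $W_z=VW_x+2V_xW-\frac12V_{xxx}$. Its coefficients of $\lambda$ and of $1$ are the two equations \eqref{EL}.

Let $\Phi(x,z,\lambda)$ be the fundamental matrix of the second system, with $\Phi=I$ at $z=-1$. It has determinant one, is bounded uniformly in $x$ and $w$, and carries solutions of the first system at height $-1$ to solutions at height $z$. On the plates $p=0$, so there the first system depends only on $\mu=\lambda^2$. On the lower plate it is \eqref{hill}. It follows that
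\[
M(x,\lambda)=\Phi(x,1,-\lambda)^{-1}\,\Phi(x,1,\lambda)
\]
maps solutions $(y,y')$ of \eqref{hill} to solutions. Since $M(x,-\lambda)=M(x,\lambda)^{-1}$, we can write
\[
M=D(\mu)I+\lambda N(x,\mu),\qquad \operatorname{tr}N=0,\qquad D^2+\mu\det N=1,
\]
where $D$ and $N$ are entire in $\mu$ and real on $\R$, and $D(0)=1$.

Being bounded in $x$, $M$ preserves decay. So $(1,m_\pm)$ are eigenvectors of $M$, and the eigenvalues do not depend on $x$. By ergodicity they are deterministic. For $\lambda=\sqrt\mu$ we denote them by $e^{\pm\omega(\mu)}$, with $\omega$ analytic in $\mathbb C^+$. Then
\begin{equation}\label{mG}
\cosh\omega=D,\qquad G=\frac{\sqrt\mu\,N_{12}}{2\sinh\omega},\qquad m_+=\frac{\mu^{-1/2}\sinh\omega-N_{11}}{N_{12}} .
\end{equation}
We shall see that $e^\omega>1$ for large real $\mu$. We choose the branch of $\omega$ that is real there.

\begin{lemma}\label{l:asym}
The set $Z=\{\mu\in\R:D^2=1\}$ is finite. The functions $\omega$ and $\gamma$ extend continuously to $\R$, where we write $\theta=\im\omega$ and $\gamma=\Gamma+ik$. We have $\Gamma\ge0$, and $k$ is nonincreasing. Moreover,
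\begin{equation}\label{bands}
\Gamma=0\ \text{ where }\ \frac{1-D^2}\mu>0,\qquad k'=0\ \text{ where }\ \frac{1-D^2}\mu<0 .
\end{equation}
Near infinity there are convergent Laurent expansions, with real coefficients,
\begin{equation}\label{expansions}
\omega=8\mu-\tau-\frac\rho\mu+\cdots,\qquad \frac\gamma{\sqrt\mu}=1-\frac{\bar r}{2\mu}-\frac\rho{8\mu^2}+\cdots .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: large positive $\mu$.} Let $\lambda>0$ be large. Propagate $y_+$ in $z$ with parameter $\pm\lambda$. As $W>0$ and the solution decays at $-\infty$, it has no zeros. Its logarithmic derivative $u^\pm$ in $x$ lies between $\inf\sqrt W$ and $\sup\sqrt W$, and solves $u_x+u^2=W$. Therefore
\[
u^\pm=\lambda\mp\frac p2+\frac{\pm p_x-\sigma}{4\lambda}+\frac{pp_x+\sigma_x\mp(p\sigma+p_{xx})}{8\lambda^2}+O(\lambda^{-3}).
\]
The formal expansion is valid uniformly to every order. Indeed, the difference $d$ between $u^\pm$ and a truncation is bounded, and solves an equation $d_x+(2\lambda+O(1))d=O(\lambda^{-n})$. On the lower plate the next term is $-(r^2+r'')/(8\lambda^3)$. This gives the expansion of $\gamma$ along the positive axis.

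By \eqref{lax}, $(\log y)_z=Vu-V_x/2$. So $u_z^\pm$ is a derivative in $x$, and $\E u^\pm=\gamma$ at every height. Also
\[
\omega=\int_{-1}^1\big[2\lambda(u^++u^-)+p(u^+-u^-)\big]\,dz .
\]
Taking expectations, we find
\[
\omega=8\lambda\gamma-\int_{-1}^1\E p^2\,dz+\frac1{4\mu}\int_{-1}^1\E(p_x^2-\sigma p^2)\,dz+O(\lambda^{-3}).
\]
By \eqref{identities} this is the expansion of $\omega$ along the positive axis.

\emph{Step 2: large $|\mu|$.} In the variables $\eta_\pm=Y_1\pm Y_2/\lambda$, the matrix $M$ is the propagator, over an interval of length four, of a system $\eta_\pm'=\pm2\mu\eta_\pm+O(|\lambda||\eta|)$. Hence $|\re\omega|\le C|\mu|$ for $|\mu|\ge1$. For large negative $\mu$,
\[
(|\eta_-|^2-|\eta_+|^2)'\ge|\mu|\,(|\eta_-|^2+|\eta_+|^2).
\]
So the powers of $M$ grow exponentially, and $D^2>1$. Together with Step 1, this shows that $Z$ is finite.

\emph{Step 3: the real axis.} Near any real $\mu'$, the function $\sinh\omega$ is a square root of $D^2-1$, and so is analytic in $\sqrt{\mu-\mu'}$. The same holds for $\omega$. By \eqref{mG} and \eqref{JM}, the functions $m_+$, $G$ and $\gamma'$ are meromorphic in this variable, and $G$ and $\gamma'$ are regular outside $Z$. Since $\im\gamma'<0$ in $\mathbb C^+$,
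\[
\gamma'=\frac\alpha{\mu-\mu'}+O(|\mu-\mu'|^{-1/2})\qquad\text{with }\alpha\ge0,
\]
and $\re\gamma>0$ forces $\alpha=0$. Thus $\gamma$ is continuous up to $\R$, $\Gamma\ge0$, and $k$ is nonincreasing. The corresponding coefficient of $G$ is nonnegative and has mean zero. So, almost surely,
\begin{equation}\label{Gbound}
G=O(|\mu-\mu'|^{-1/2})\qquad\text{at each }\mu'\in Z .
\end{equation}

Where $(1-D^2)/\mu<0$, the quotient $\sinh\omega/\sqrt\mu$ is real, and hence so is $\gamma'$. Where $(1-D^2)/\mu>0$, this quotient is imaginary. There we also have $-N_{12}N_{21}\ge\det N>0$, so $|N_{12}|$ has a deterministic positive lower bound. We may then pass to the boundary in $\gamma=\E(1/(2G))$, and $\gamma$ is imaginary. This proves \eqref{bands}.

\emph{Step 4: infinity.} The function $e^\omega$ is real for large real $|\mu|$. It extends by reflection, without zeros, to a punctured neighborhood of infinity. By the bound in Step 2, $\omega=\alpha\mu+j\log\mu+h(\mu)$ with $h$ analytic at infinity, and $j=0$ by Step 1. Similarly $\gamma^2$ maps $\mathbb C^+$ to itself and is real for large real $|\mu|$, so it has at most a simple pole at infinity. Step 1 identifies the coefficients.
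\end{proof}

\begin{lemma}[Gaps]\label{l:gaps}
We have $\min Z=0$ and $\mu_1:=\max Z>0$. Outside $[0,\mu_1]$ the functions $\omega$ and $\gamma/\sqrt\mu$ are real. There are finitely many disjoint open intervals in $(0,\mu_1)$, called gaps, such that:
\begin{itemize}
\item[(i)] on each gap $k$ and $\theta$ are constant, and $\theta\ge\pi$;
\item[(ii)] on the rest of $[0,\mu_1]$ we have $\Gamma=\re\omega=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $\omega(0)=0$. Fix $w$ and $x$. By Step 3 above, $m_+$ extends continuously to $\R$, with values in the closed upper half of the Riemann sphere. So the vector $v=(1,m_+)/(1-im_+)$ is continuous and nonzero, with $\im(\bar v_1v_2)\ge0$. For real $\lambda$ put
\[
Y=\Phi(x,z,\lambda)\,v(\lambda^2),\qquad \zeta(z,\lambda)=Y_1-iY_2 .
\]
Real matrices of determinant one preserve $\im(\bar Y_1Y_2)$. Therefore
\[
|\zeta|^2=|Y|^2+2\im(\bar Y_1Y_2)>0 .
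\]
Since $\zeta(-1,\lambda)=1$, there is a continuous logarithm of $\zeta$ on $[-1,1]\times\R$ that vanishes at $z=-1$. By the definition of $M$, the continuous function
\[
\omega(\lambda^2)-\log\zeta(1,\lambda)+\log\zeta(1,-\lambda),\qquad\lambda\ge0,
\]
takes values in $2\pi i\mathbb Z$, and so is constant. For large $\lambda$, $\zeta(z,\pm\lambda)$ is a positive multiple of $(1-iu^\pm(z))/(1-iu^\pm(-1))$, with $u^\pm>0$. So $|\im\log\zeta|<\pi/2$, and the constant is zero. Taking $\lambda=0$ gives $\omega(0)=0$.

Let $\mu_0=\min Z$. Since $\cosh\omega=D$, we have $\theta\in\pi\mathbb Z$ where $D^2\ge1$, and $\re\omega=0$ where $D^2\le1$. By \eqref{expansions}, $\theta=0$ outside $(\mu_0,\mu_1)$, and $\im\omega\ge0$ near infinity.

We claim that $\theta>0$ in $(\mu_0,\mu_1)$. If not, the harmonic function $\im\omega$ attains its minimum over the closed half-plane at some $\mu'\in(\mu_0,\mu_1)$. By Hopf's lemma and the Cauchy-Riemann equations, $\re\omega'>0$ at every real minimum point where $\omega$ is analytic. If $D^2\le1$ near $\mu'$, then $\re\omega=0$ there and $\omega$ is analytic by reflection, a contradiction. Otherwise $\mu'$ is in the closure of a bounded component of $\{D^2>1\}$. As $\theta$ is constant on this component, all its points are minimum points. So $\re\omega$ increases strictly across it, although it vanishes at both ends. The claim follows.

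Since $0\in Z$ and $\theta(0)=0$, either $\mu_0=0$ or $\mu_1=0$. If $\mu_1=0$, Cauchy's formula gives
\[
\omega(\mu)=8\mu-\tau+\frac1\pi\int_{\mu_0}^0\frac{\theta(t)}{t-\mu}\,dt\le8\mu-\tau\qquad\text{for }\mu>0,
\]
which contradicts $\omega(0)=0$. So $\mu_0=0<\mu_1$. By \eqref{bands}, $\gamma$ is imaginary on $(-\infty,0)$ and real on $(\mu_1,\infty)$.

Define the gaps as the components of $(0,\mu_1)\setminus\overline{\{D^2<1\}}$. On each of them $\theta$ is a constant positive multiple of $\pi$. In particular no gap ends at $0$ or at $\mu_1$. Now (i) and (ii) follow from \eqref{bands} and continuity.
\end{proof}

\begin{proposition}[Lower bound]\label{p:lower}
Let $\kappa=c/\mu_1$. Then
\begin{equation}\label{main}
\begin{aligned}
\rho-\rho_*=(1-\kappa)^2\rho&+\frac{2\kappa}\pi\int_0^{\mu_1}\big(\theta(\mu)-\theta_*(\kappa\mu)\big)\,\Gamma(\mu)\,d\sqrt\mu\\
&+\frac{2\kappa}\pi\int_0^{\mu_1}\big(-U_*(\kappa\mu)\big)\,k(\mu)\,d\sqrt\mu ,
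\end{aligned}
\end{equation}
and each of the three terms is nonnegative. Hence $\mathcal S(\PP)\ge8\rho_*$. If equality holds, then $\mu_1=c$, $\Gamma=0$ on $(-\infty,a]\cup[b,c]$, and $k$ is constant on $[a,b]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:gaps}, the function $\omega\sqrt\mu\,\gamma'$ is real on $\R$ outside the gaps. On a gap its imaginary part is $\theta\sqrt\mu\,\Gamma'$, and $\Gamma$ vanishes at both ends. Using \eqref{cauchy} and \eqref{expansions}, and integrating by parts, we get
\[
\rho-\frac{\tau\bar r}4=\frac1\pi\int_0^{\mu_1}\theta\,\Gamma\,d\sqrt\mu .
\]
By the choice of $\kappa$, the function $\omega_*(\kappa\mu)\,\gamma(\mu)/(2\sqrt\mu)$ is real outside $[0,\mu_1]$. So \eqref{cauchy} and Lemma~\ref{l:test} give
\[
\frac{\tau\bar r}4-\frac{\kappa\rho}2-\frac{\rho_*}{2\kappa}=-\frac1\pi\int_0^{\mu_1}\big(\theta_*(\kappa\mu)\,\Gamma+U_*(\kappa\mu)\,k\big)\,d\sqrt\mu .
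\]
Adding the two identities and multiplying by $2\kappa$, we obtain \eqref{main}.

The second term is nonnegative because $\Gamma\ge0$ vanishes outside the gaps, and $\theta\ge\pi\ge\theta_*$ on them. In the third term, $U_*(\kappa\mu)$ vanishes outside $(a/\kappa,b/\kappa)$ and has integral zero. If $a<b$, it changes sign once, from negative to positive, at some point $\mu'$. We may replace $k$ by $k-k(\mu')$. The integrand is then nonnegative, since $k$ is nonincreasing. The case of equality follows, because $\theta_*<\pi$ on $(0,a)\cup(b,c)$.
\end{proof}

\section{The minimizers}\label{s:min}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:upper} and Proposition~\ref{p:lower}, $\min\mathcal S=8\rho_*$, and $\PP_{g_\tau}$ is an ergodic ground state. In particular $w_\tau$ solves \eqref{EL}. Let $\PP$ be any ergodic ground state. Then equality holds in Proposition~\ref{p:lower}.

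We first identify $r$. The conditions for equality say that $\gamma'\sqrt R$ is real on $\R$. By \eqref{mG}, the quotient $G/\gamma'=N_{12}/\E N_{12}$ is real there too. So $2G\sqrt R$ extends by reflection to the plane minus a finite set, and it is entire by \eqref{Gbound}. As $-G$ maps $\mathbb C^+$ to itself, $|G|\le C(1+|\mu|^2)/\im\mu$. An entire function bounded by $C(1+|\mu|)^n/|\im\mu|$ is a polynomial. Since $2G\sqrt\mu\to1$ as $\mu\to+\infty$, we conclude that
\[
2G\sqrt R=\mu-\eta(x)
\]
for a real function $\eta$. Substitution in \eqref{green} gives
\[
r=s-2\eta,\qquad \eta_x^2=4R(\eta),\qquad \eta_{xx}=2R'(\eta).
\]
Solutions with $\eta\ge c$ are unbounded. So $\eta$ is the periodic solution oscillating between $a$ and $b$, or the constant $a$ if $a=b$. Hence $r$ coincides with the function $r$ of exactly one translate $\tilde w$ of $w_\tau$. The map $w\mapsto\tilde w$ commutes with translations.

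It remains to show that $w=\tilde w$. We use a classical unique continuation argument, cf.\ \cite{AN}. By \eqref{EL}, the functions $\psi_1=e^w$ and $\psi_2=\frac12(\sigma-p_x)e^{-w}$ solve
\[
\partial_z\psi_1=\partial_x^2\psi_1+2\psi_1^2\psi_2,\qquad \partial_z\psi_2=-\partial_x^2\psi_2-2\psi_1\psi_2^2 ,
\]
and equal $1$ and $r$ on the lower plate. Let $\Psi$ be the difference between the pairs $(\psi_1,\psi_2)$ of $w$ and of $\tilde w$. It is a stationary random field that vanishes at $z=-1$. In the norm of $L^2(\PP)$ we have $\|\Psi_z-\mathcal D\Psi\|\le C\|\Psi\|$, where $\mathcal D=\operatorname{diag}(\partial_x^2,-\partial_x^2)$ is symmetric on smooth stationary fields.

Fix $z_0<1$. Let $\chi(z)$ be smooth, equal to one for $z\le z_0$ and zero at $z=1$. Put $\phi=(2-z)^2/2$ and $X=e^{n\phi}\chi\Psi$. Then
\[
\int_{-1}^1\|X_z-(\mathcal D+n\phi')X\|^2dz\ge-2\int_{-1}^1\langle X_z,(\mathcal D+n\phi')X\rangle\,dz=n\int_{-1}^1\|X\|^2dz .
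\]
The left side is at most $C\int\|X\|^2dz+Ce^{2n\phi(z_0)}$. Letting $n\to\infty$ gives $\Psi=0$ for $z<z_0$. So $w=\tilde w$ almost surely. The only invariant probability measure on the translates of $g_\tau$ is $\PP_{g_\tau}$.
\end{proof}

We turn to the de Gennes energy. Use the variables \eqref{scaling} and write $\bn=\mathbf e_3+\sqrt\e\,\bm$, so that $m_3=-\frac12\sqrt\e\,|\bm|^2$. Since $\int g_z\,dz=0$, we have
\begin{equation}\label{Ge}
\frac{\mathcal G_\e}{2l\e}=\frac{E_\e((0,L_\e))}{L_\e}-2\tau^2,
\end{equation}
where $E_\e$ is a sum of nonnegative terms:
\begin{align*}
E_\e(I)=\int_{Q_I}\Big[&\Big(g_z+\tau-\frac{|\bm|^2}2\Big)^2+|\bm_x|^2+\frac{(g_x+m_1)^2+m_2^2}\e\\
&+\e|\bm_z|^2+\tau(m_2^2+m_3^2)\Big]\,dx\,dz .
\end{align*}

\begin{lemma}[Lower semi-continuity]\label{l:lsc}
Fix $I$ and $C_0$. The displacements of all configurations with $\e\le1$ and $E_\e(I)\le C_0$ form a precompact subset of $L^2(Q_I)$. If $\e\to0$ and such displacements converge to $g$, then $g$ is admissible on $Q_I$, and $4S(w;I)\le\liminf E_\e(I)$.
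\end{lemma}

\begin{proof}
Integrate $g_z+\tau-|\bm|^2/2$ in $z$, as in Proposition~\ref{p:compact}. This bounds $\bm$ in $L^2$, $g_z$ in $L^1$, and $g$ in $L^\infty_zL^2_x$. The third term of $E_\e$ then bounds $g_x$ in $L^2$. So $g$ is bounded in $W^{1,1}\cap L^6$, which gives precompactness.

Now let $\e\to0$. Then $g_x+m_1$ and $m_2$ tend to zero in $L^2$. By Ladyzhenskaya's inequality,
\[
\|\bm\|_4^4\le C\|\bm\|_2^2\,(\|\bm\|_2+\|\bm_x\|_2)\,\|\bm_z\|_2\le C\e^{-1/2}.
\]
So $m_3\to0$ in $L^2$ as well. The functions $m_1$ are bounded in $L^2_zH^1_x$ and converge to $-g_x$ in $L^2_zH^{-1}_x$. Hence they converge in $L^2$, and $|\bm|^2\to g_x^2$ in $L^1$. It follows that the $z$-derivatives of the displacements converge weakly in $L^1$, so the boundary values pass to the limit. The inequality follows from the weak lower semicontinuity of the first two terms of $E_\e$. Admissibility follows from Proposition~\ref{p:compact}.
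\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dG}]
Choose $\alpha_\e\to1$ so that $g(x,z)=g_\tau(\alpha_\e x,z)$ is $L_\e$-periodic, and take $\bn=(-\sqrt\e\,g_x,0,\sqrt{1-\e g_x^2})$. This configuration satisfies the boundary conditions. By \eqref{Ge} its energy is $2l\e\,(e(\tau)+o(1))$.

Conversely, consider configurations with energy at most $2l\e\,(e(\tau)+o(1))$. Let $x_0$ be uniformly distributed in $(0,L_\e)$. The mean of $E_\e(x_0+I)$ is at most $(32\rho_*+o(1))|I|$. By Lemma~\ref{l:lsc} and Markov's inequality, the laws of the pairs
\[
\big(g_\e(x_0+\cdot,\cdot),\ E_\e((x_0,x_0+1))\big)
\]
are tight. Along any subsequence on which these laws converge, Skorokhod's representation, Lemma~\ref{l:lsc} and Fatou's lemma show that the limit $\PP$ of $\PP_{g_\e}$ satisfies
\[
4\mathcal S(\PP)\le\liminf\frac{E_\e((0,L_\e))}{L_\e}\le32\rho_* .
\]
The measure $\PP$ is translation invariant. By Theorem~\ref{t:main}, equality holds and $\PP=\PP_{g_\tau}$. This proves the asymptotics of the minimum and the weak convergence $\PP_{g_\e}\to\PP_{g_\tau}$. The last assertion follows, since the condition in it defines an open set of full $\PP_{g_\tau}$-measure.
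\end{proof}

\section{Appendix}

\subsection{The parameters}\label{a:param}

The conditions \eqref{C1} are invariant under a common scaling of $a,b,c$. We first solve them with $c-a=1$ and $b-a=\beta\in(0,1)$. As a function of $\mu-a$, the polynomial $R$ then depends only on $\beta$. So do $\ell$ and $\vartheta=(\nu-a)/\beta\in(\frac12,1)$. As $\beta\to0$ we have $\vartheta\to\frac12$. As $\beta\to1$ we have $\ell\sim-\log(1-\beta)$ and $1-\vartheta=O(1/\ell)$.

The first condition in \eqref{C1} fixes $P$ by \eqref{P}. The function $K(\mu)=\int_a^\mu(\nu-t)\,dt/(2\sqrt{R(t)})$ is positive on $(a,b)$ and vanishes at both ends. We have $3P/(2\sqrt R)=(\sqrt R-\frac s2K)'$. After an integration by parts, the second condition becomes
\begin{equation}\label{eqa}
\frac{3a+1+\beta}2=\frac{\int_a^b\sqrt R\,\mu^{-3/2}\,d\mu}{\int_a^bK\,\mu^{-3/2}\,d\mu}.
\end{equation}

For any constant $\alpha$, the function $\sqrt R-\alpha K$ vanishes at $a$ and $b$, and its derivative has the sign of a convex quadratic. So it cannot be negative at one point and positive at a later one. Therefore $\sqrt R/K$ is nonincreasing. The right side of \eqref{eqa} is the mean of this function with weight $K\mu^{-3/2}$. At fixed $\mu-a$, the logarithmic derivative of the weight in $a$ is $-3/(2\mu)$, which increases with $\mu$. By Chebyshev's inequality, the right side has nonpositive derivative in $a$. As $a\downarrow0$ the weight concentrates at the left end, and the right side tends to $R'(a)/(\nu-a)=1/\vartheta>1$. Thus \eqref{eqa} has exactly one root $a>0$, and it depends smoothly on $\beta$.

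By \eqref{P}, $3P(a)=\beta(1-s\vartheta/2)$ and $3P(b)=\beta(s(1-\vartheta)/2-1+\beta)$. Both are positive, so
\begin{equation}\label{sbounds}
\frac{2(1-\beta)}{1-\vartheta}<s<\frac2\vartheta .
\end{equation}
The following inequalities do not depend on the normalization.

\begin{lemma}\label{l:ineq}
If \eqref{C1} holds, then $P(a)>\frac14\sqrt a\,(\sqrt b-\sqrt a)(b-a)$, and
\begin{equation}\label{key}
\sum_{\mu\in\{a,b,c\}}\frac{\mu R'(\mu)}{P(\mu)}<\frac32s .
\end{equation}
\end{lemma}

\begin{proof}
If $h$ is strictly convex, then $\int_a^bP\,h(\sqrt\mu)\,d\mu/\sqrt{\mu R}>0$. To see this, subtract from $h$ the affine function that interpolates it at the square roots of the zeros of $P$, and use \eqref{C1}. The functions $-\lambda\sqrt{c-\lambda^2}$ and $(c-\lambda^2)^{3/2}/\lambda$ are strictly convex on $(0,\sqrt c)$. Let $\langle\cdot\rangle$ be the mean with weight $((\mu-a)(b-\mu))^{-1/2}$. We obtain
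\begin{equation}\label{two}
\bar P:=\langle P\rangle<0,\qquad c\,\langle P/\mu\rangle>\bar P .
\end{equation}

Scale so that $\sqrt a=1-q$ and $\sqrt b=1+q$, and write $c=2+y$. With $\mu=1+q^2+2q\cos\phi$, the mean is the average over $\phi$, and
\[
P=\bar P+q(2q^2-y)\cos\phi+2q^2\cos2\phi .
\]
Since $(1-q^2)/\mu$ is the Poisson kernel at $-q$, we have $(1-q^2)\langle P/\mu\rangle=\bar P+q^2y$. So \eqref{two} gives $cq^2y>-\bar P\,(c-1+q^2)>0$. Hence $y>0$, and
\[
0<-\bar P<\frac{2q^2y}{1+q^2}\le qy .
\]
Evaluating $P$ at $\phi=\pi$ and $\phi=0$, we find
\[
P(a)>2q^2(1-q),\qquad 0<P(b)<2q^2(1+q).
\]
The first inequality is the first claim. As $R'(a)=4q(c-a)$ and $R'(b)=-4q(c-b)$,
\[
\frac{aR'(a)}{P(a)}+\frac{bR'(b)}{P(b)}<\frac2q\big[(1-q)(c-a)-(1+q)(c-b)\big]=4+4q^2-4y .
\]

Next, integrating the derivative of $\sqrt R/(c-\mu)$ over $(a,b)$ gives
\begin{equation}\label{legendre}
\frac{c-\nu}{R'(c)}=\frac1\ell\int_a^b\frac{d\mu}{(c-\mu)\sqrt R}.
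\end{equation}
By Jensen's inequality and $\nu\ge(a+b)/2$, this is at least $2/(2c-a-b)$. Then \eqref{P} gives $cR'(c)/P(c)\le2c-a-b=2+2y-2q^2$. The sum in \eqref{key} is therefore less than $6+2q^2-2y$, while $\frac32s=6+3q^2+\frac32y$.
\end{proof}

For each $\beta$, exactly one multiple of the triple found above satisfies the first equation in \eqref{C2}. We define $\tau$ by the second. This gives a smooth curve, parametrized by $\beta=(b-a)/(c-a)\in(0,1)$, which contains all solutions of \eqref{C1} and \eqref{C2}.

\subsection{The two limit profiles}\label{a:limits}

Let $\beta\to0$. By \eqref{sbounds}, the triple with $c-a=1$ tends to $(1,1,2)$. After scaling, $(a,b,c)\to(\pi/8,\pi/8,\pi/4)$. So $\tau\to\pi$ and $\ell\to\sqrt{8\pi}$. By \eqref{Lambda}, $\Lambda^2=\frac{a+b}2-\frac{b-a}2(\cos\pi t+o(1))$. The integrand in the formula for $g_\tau$ has mean zero, and therefore
\[
\frac x\ell=\frac{t_1+t_2}4+o(1),\qquad g_\tau=\frac{4(b-a)}\pi\big(\sin\pi t_1-\sin\pi t_2+o(1)\big).
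\]
This is the sinusoidal profile in Theorem~\ref{t:shape}.

Let $\beta\to1$, and first normalize by $c-a=1$. By \eqref{sbounds}, $a\to0$. Moreover $3P(a)\le1-(1+\beta)\vartheta/2=O(1/\ell)$, so Lemma~\ref{l:ineq} gives $a=O(\ell^{-2})$. Hence
\begin{equation}\label{small}
(a+c-b)\,\ell\to0 .
\end{equation}
Let $\bar\lambda$ be the mean of $\sqrt\mu$ with weight $1/\sqrt{\mu R}$. Up to a constant, $P$ equals $\frac12(a+b-c)\mu-(\mu-a)(b-\mu)$. So \eqref{C1} and \eqref{small} give
\[
\int_a^b(\sqrt\mu-\bar\lambda)\sqrt{\frac{(\mu-a)(b-\mu)}{\mu(c-\mu)}}\,d\mu=O(|a+b-c|\,\ell)\to0 .
\]
The square root is bounded by one and tends to one. Thus $\bar\lambda\to\int_0^1\sqrt\mu\,d\mu=\frac23$. The total mass of the weight $1/\sqrt{\mu R}$ tends to infinity, while its mass on compact subsets of $(0,1)$ stays bounded. So the normalized weight converges to $\frac13\delta_0+\frac23\delta_1$. Writing $s-2\mu=2(b-\mu)+(a+c-b)$ and using \eqref{small}, we also get
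\[
\int_a^b\frac{(s-2\mu)^2}{\sqrt R}\,d\mu\to\int_0^1\frac{4(1-\mu)}{\sqrt\mu}\,d\mu=\frac{16}3 .
\]

Returning to the normalization \eqref{C2}, we conclude that $c\to\infty$ and
\[
\tau\sim\frac83c,\qquad \ell\sim\frac{16}3\sqrt c,\qquad \rho_*\sim c .
\]
These are the stated asymptotics of $\ell$ and $e(\tau)$. Also $\Lambda/\sqrt c$ converges almost everywhere to the indicator function of $[\frac13,\frac53]+2\mathbb Z$. For $t_1\in[\frac13,\frac53]$ and $|t_2|\le\frac13$, it follows that
\[
\xi=\frac x\ell\to\frac38\Big(t_1-\frac13\Big),\qquad \frac{w_\tau}\tau\to\frac32\Big(\frac13-t_2\Big)
\]
uniformly. By \eqref{derivs}, the functions $w_\tau(\ell\xi,z)/\tau$ are uniformly Lipschitz and increase in $z$ from $0$ to $1$. For $0\le\xi\le\frac12$ they therefore converge to $\frac32(z+1)-4\xi$ wherever this number lies in $[0,1]$, and to $0$ or $1$ elsewhere. By evenness and periodicity, this gives the truncated sawtooth in Theorem~\ref{t:shape}.

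\subsection{Growth of the period}

\begin{lemma}\label{l:param}
For each $\tau>\pi$, the system \eqref{C1}, \eqref{C2} has exactly one solution with $0<a<b<c$. It depends smoothly on $\tau$, and each $\mu_j\in\{a,b,c\}$ satisfies
\begin{equation}\label{flow}
\frac{d\mu_j}{d\tau}=\frac{\mu_j(\mu_j-\nu)}{8P(\mu_j)} .
\end{equation}
\end{lemma}

\begin{proof}
Let a dot denote the derivative in $\beta$ along the curve of Section~\ref{a:param}, at fixed $\mu$. Near $\mu_j$, Lemma~\ref{l:test} shows that $\omega_*$ is $0$ or $i\pi$ plus $\sqrt{\mu-\mu_j}$ times an analytic function. Near $0$ it is $\sqrt\mu$ times an analytic function. Consequently $\dot\omega_*\sqrt{R/\mu}$ is real and locally bounded on $\R$, and so is entire. At infinity it equals $-\dot\tau\mu+O(1)$, so it is affine.

Differentiating $\int_a^bU_*\,d\sqrt\mu=0$ shows that this affine function has mean zero with weight $1/\sqrt R$. Hence
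\[
\dot\omega_*=-\dot\tau\,\frac{\mu(\mu-\nu)}{\sqrt{\mu R}} .
\]
Since $\dot\omega_*+\dot\mu_j\omega_*'$ is bounded near $\mu_j$, we obtain $8P(\mu_j)\dot\mu_j=\dot\tau\mu_j(\mu_j-\nu)$. The three derivatives $\dot\mu_j$ cannot all vanish, because $\beta=(b-a)/(c-a)$. So $\dot\tau\ne0$. By Section~\ref{a:limits}, $\tau$ tends to $\pi$ and to $\infty$ at the two ends of the curve, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shape}]
The limits were found in Section~\ref{a:limits}. By \eqref{flow}, $a$ decreases and $b$ increases strictly with $\tau$. So does $\max|\partial_xg_\tau|=4(\sqrt b-\sqrt a)$.

For the period we use
\[
\frac{\partial\log\ell}{\partial\mu_j}=-\frac{\mu_j-\nu}{2R'(\mu_j)} .
\]
For $\mu_j=c$ this is \eqref{legendre}. The other two cases follow because $\ell$ is invariant under a common translation of $a,b,c$ and is homogeneous of degree $-1/2$. By \eqref{P}, $\mu_j-\nu=\frac2s(3P-R')(\mu_j)$. Summing the residues of $\mu P/R$ gives $\sum_j\mu_jP(\mu_j)/R'(\mu_j)=s/2$. Hence, by \eqref{flow},
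\[
\frac{d\log\ell}{d\tau}=-\frac1{16}\sum_j\frac{\mu_j(\mu_j-\nu)^2}{R'(\mu_j)P(\mu_j)}=\frac1{4s^2}\Big(\frac32s-\sum_j\frac{\mu_jR'(\mu_j)}{P(\mu_j)}\Big).
\]
This is positive by \eqref{key}.
\end{proof}

\end{document}
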